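\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cR}{{\cal R}}
\newcommand{\cW}{{\cal W}}
\newcommand{\ve}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}

\begin{document}

\title{Sharp dispersive estimates for the wave equation with a potential in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove low frequency dispersive estimates for the wave equation in dimensions $n\ge4$ for real-valued potentials $V(x)=O(\jb x^{-\delta})$ with $\delta>2$, $\delta\ge(n-1)/2$, when zero is neither an eigenvalue nor a resonance. At high frequency these potentials cause no loss of derivatives if $n=4,5$. If $n\ge6$ the loss is $(n-5)/2$, and it disappears when $V$ has $(n-5)/2$ derivatives. The decay, the regularity and the loss are all optimal. In particular, a conjecture of Cardoso and Vodev holds in every dimension, with less regularity than conjectured.
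\end{abstract}

\section{Introduction and statement of results}

Let $G$ be the self-adjoint realization of $-\Delta+V$ on $L^2({\bf R}^n)$, $n\ge4$, where $V$ is real-valued and
$$|V(x)|\le C\jb x^{-\delta},\qquad\delta>2.\eqno{(1.1)}$$
For $\delta>(n+1)/2$, Moulin \cite{M} showed that the low frequency part of $e^{it\sqrt G}$ disperses like the free wave group if zero is a regular point. For the same potentials, Vodev \cite{V} had treated the high frequency part with a loss of $(n-3)/2$ derivatives. Cardoso and Vodev \cite{CV} removed the loss for $4\le n\le7$ when $V$ has $(n-3)/2$ derivatives with the same decay. They conjectured that this regularity suffices for all $n\ge4$. The strong form of their conjecture assumes only that $\partial^\alpha V=O(\jb x^{-\delta-|\alpha|})$, $\delta>2$, up to order $(n-3)/2$. We will show that the true thresholds for decay and regularity are $\max\{2,(n-1)/2\}$ and
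$$\kappa_n=\max\{0,(n-5)/2\}.$$

As in \cite{M}, zero is called a regular point for $G$ if $1-V\Delta^{-1}$ is invertible on $L^1$. The projection onto the absolutely continuous subspace is then $P_{ac}=1_{[0,\infty)}(G)$. For $a>0$, let $\eta_a$ be smooth on $[0,\infty)$, equal to $1$ on $[0,a]$, and zero outside $[0,2a]$.

The letters $R,L,\Lambda,\tau$ will denote dyadic numbers $1,2,4,\dots$ Fix a smooth radial function $\beta$ supported in $|z|<2$ and equal to $1$ for $|z|\le1$. Put $\beta_1=\beta$, $\beta_R(z)=\beta(z/R)-\beta(2z/R)$ for $R\ge2$, and $V_R=\beta_RV$. Let ${\cal C}^0=L^\infty$, and let ${\cal C}^\kappa=B^\kappa_{\infty,\infty}$ be the H\"older--Zygmund space if $\kappa>0$. Our second assumption is that, for some $0\le\kappa\le\kappa_n$,
$$\|V_R(R\,\cdot)\|_{{\cal C}^\kappa}\le CR^{\kappa-(n-1)/2}\quad\mbox{for all }R.\eqno{(1.2)}$$
This holds if $\jb x^{(n-1)/2}V\in{\cal C}^\kappa$. It also holds, with $\kappa=\kappa_n$, for the potentials in the strong form of the conjecture. The main result is the following

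\begin{Theorem}
Let $n\ge4$, let $V$ satisfy (1.1) and (1.2), and let zero be a regular point for $G$. Put $q=\kappa_n-\kappa$. Then, for $\psi\in C_0^\infty((0,+\infty))$ and all $h>0$, $t\in{\bf R}$,
$$\|e^{it\sqrt G}\psi(h^2G)\|_{L^1\to L^\infty}\le C(1+h^{-q})h^{-n}\jb{t/h}^{-(n-1)/2}.\eqno{(1.3)}$$
Moreover, for $0<\epsilon\ll1$, $2\le p<+\infty$, $t\ne0$,
$$\|e^{it\sqrt G}G^{-(n+1)/4}\jb G^{-q/2-\epsilon}P_{ac}\|_{L^1\to L^\infty}\le C_\epsilon|t|^{-(n-1)/2}\log(|t|+2),\eqno{(1.4)}$$
$$\|e^{it\sqrt G}G^{-(n+1)/4+\epsilon}\jb G^{-q/2-2\epsilon}P_{ac}\|_{L^1\to L^\infty}\le C_\epsilon|t|^{-(n-1)/2},\eqno{(1.5)}$$
$$\|e^{it\sqrt G}G^{-\alpha(n+1)/4}\jb G^{-\alpha q/2}P_{ac}\|_{L^{p'}\to L^p}\le C|t|^{-\alpha(n-1)/2},\eqno{(1.6)}$$
where $1/p+1/p'=1$, $\alpha=1-2/p$. For small $h$, (1.3) needs no assumption at zero energy.
\end{Theorem}

The case $\kappa=\kappa_n$ proves the conjecture of \cite{CV}. The case $\kappa=0$ gives the following

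\begin{corol}
Let $n\ge4$, let $V$ satisfy (1.1) with $\delta>2$, $\delta\ge(n-1)/2$, and let zero be a regular point for $G$. Then (1.4)--(1.6) hold with $q=\kappa_n$. For every $a>0$ and all $t$ we also have
$$\|e^{it\sqrt G}G^{-(n+1)/4}\eta_a(G)\|_{L^1\to L^\infty}\le C\jb t^{-(n-1)/2}\log(|t|+2),\eqno{(1.7)}$$
$$\|e^{it\sqrt G}G^{-(n+1)/4+\epsilon}\eta_a(G)\|_{L^1\to L^\infty}\le C_\epsilon\jb t^{-(n-1)/2},\eqno{(1.8)}$$
$$\|e^{it\sqrt G}G^{-\alpha(n+1)/4}\eta_a(G)\|_{L^{p'}\to L^p}\le C\jb t^{-\alpha(n-1)/2}.\eqno{(1.9)}$$
\end{corol}

The exponents in (1.2) and (1.3) cannot be improved.

\begin{Theorem}
Let $n\ge6$. In both examples below zero is a regular point.

(a) Let $2<\delta<\delta'<(n-1)/2$. There is a smooth $V\ge0$, with $\partial^\alpha V=O(\jb x^{-\delta})$ for all $\alpha$, such that for every $a>0$ the left-hand sides of (1.7) and (1.8) are not $O(t^{-\delta'})$ as $t\to+\infty$.

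(b) Let $0\le\kappa<\kappa_n$, $q=\kappa_n-\kappa$, $0\le\psi\not\equiv0$, and $V=c(1-|x|^2)^\kappa1_{|x|<1}\in{\cal C}^\kappa$ with $c>0$ small. Then there is $c'>0$ such that
$$\|e^{2i\sqrt G}\psi(h^2G)\|_{L^1\to L^\infty}\ge c'h^{-(n+1)/2-q},\qquad0<h\ll1.$$
\end{Theorem}

\noindent{\bf Remark 1.} The estimate (1.3) also fails for $\delta=2$, even for small smooth potentials (see the end of Section 6).

\medskip
\noindent{\bf Remark 2.} In \cite{M}, (1.7)--(1.9) are proved for small $a$, and (1.9) requires $(1-V\Delta^{-1})^{-1}$ to be bounded on $L^{p'}$. On the other hand, \cite{M} works with an integral condition which also admits unbounded potentials. We do not consider those here.

\medskip
Estimates for Schwartz potentials go back to Beals \cite{B}. They can also be derived from the $L^p$ boundedness of the wave operators, which is known under stronger assumptions on $V$ (see \cite{Y}, and \cite{CMY} for a recent account). The exponent $(n-3)/2$ in \cite{CV} was suggested by the Schr\"odinger group, for which it is necessary \cite{GV} and, when $n=5,7$, sufficient \cite{EG}. Theorem 1.1 shows that the two groups have different thresholds.

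The Born series is estimated term by term in \cite{CV}. We instead pull the perturbed wave back by the free flow and measure its distance from functions supported in a ball of radius $L$ about the source. These distances satisfy a contraction estimate, so the wave is a sum of localized free waves and a small remainder. Oscillatory integrals are then needed only for a single scattering of a free wave. There we use the integration by parts of \cite{CV,EG} and, as in \cite{GV}, elliptical coordinates. The extra unit of decay and of regularity comes from the fact that, at a given time, only a thin ellipsoidal shell contributes.

Throughout, $m=(n-1)/2$, $B_R=\{|z|\le R\}$, and $N$ is an arbitrarily large integer. We write $a\les b$ for $a\le Cb$.

\section{Proof of Theorem 1.1}

Fix an open interval $I\Subset(0,+\infty)$ containing the support of $\psi(\lambda^2)$, and $\varphi_1\in C_0^\infty((0,+\infty))$ equal to $1$ on $I$. Fix a real radial $\chi\in C_0^\infty({\bf R}^n\setminus0)$ equal to $1$ near $\{|\xi|\in{\rm supp}\,\varphi_1\}$. We also write $\chi$ for $\chi(D)$. Put $\check a(t)=(2\pi)^{-1}\int e^{-it\lambda}a(\lambda)d\lambda$. Let $\cW(X_1,X_2)$ be the space of operator-valued functions on $I$ for which the seminorms
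$$\sup_t\,\jb t^m\|(\varphi a)^\vee(t)\|_{X_1\to X_2},\qquad\varphi\in C_0^\infty(I),$$
are finite. It contains the smooth functions and, as $m>1$, it is stable under composition.

Set $\cR_0(\lambda)=(-\Delta-\lambda^2-i0)^{-1}$ and $q'=\max\{q,\min\{\delta-2,1/4\}\}$. Given $R_*\ge1$, put
$$\gamma_R=\min\{(R/R_*)^{1/4},(R_*/R)^q\},\qquad\ve_R=\min\{(R/R_*)^{1/4},(R_*/R)^{q'}\}.$$
We will derive Theorem 1.1 from the following

\begin{prop}
Let $W$ be a complex-valued potential such that
$$\|W_R\|_{L^\infty}\le C_0\ve_RR^{-2},\qquad\|W_R(R\,\cdot)\|_{{\cal C}^\kappa}\le C_0\gamma_RR^{-2}.\eqno{(2.1)}$$
There is a dyadic $R_0=R_0(C_0)$ such that, if $R_*\ge R_0$, the series $\cR_W=\sum_j\cR_0(-W\cR_0)^j$ converges from $\jb z^{-3/4}L^2$ to $\jb z^{3/4}L^2$ for $\lambda\in I$, and $\chi\cR_W\chi=O(R_*^q)$ in $\cW(L^1,L^\infty)$.
\end{prop}

We first remove the cutoffs $\chi$; a similar device appears in \cite{CCV}. The kernel of $Q=(1-\chi)\cR_0$ is real, and it is $O(|z|^{2-n}\jb z^{-N})$ together with its $\lambda$-derivatives. Since $\|W\|_\infty\les R_*^{-1/4}$, the inverse $M=(1+WQ)^{-1}$ exists on every $L^p$ and is smooth in $\lambda$, if $R_0$ is large. From $(-\Delta+W-\lambda^2)Q=1+WQ-\chi$ we get $\cR_W=(Q+\cR_W\chi)M$. Inserting the transposed identity gives
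$$\cR_W=QM+M^tQ\chi M+M^t\chi\cR_W\chi M.\eqno{(2.2)}$$
The first two terms are the same for the incoming resolvent $\cR_W^-=\overline{\cR_{\overline W}}$. Hence
$$\cR_W-\cR_W^-=O(R_*^q)\quad\mbox{in }\cW(L^1,L^\infty).\eqno{(2.3)}$$

Let $\cR^\pm$ be the outgoing and incoming resolvents for $V^{(h)}(z)=h^2V(hz)$. By scaling and Stone's formula, (1.3) follows once we show that $\cR^+-\cR^-=O(1+h^{-q})$ in $\cW(L^1,L^\infty)$. The function $R^2V^{(h)}_R(R\,\cdot)$ is $O(\min\{(hR)^2,(hR)^{-q}\})$ in ${\cal C}^\kappa$ and $O(\min\{(hR)^2,(hR)^{-q'}\})$ in $L^\infty$. So for $h\le1/R_0$ it suffices to apply (2.3) with $W=V^{(h)}$, $R_*=1/h$.

Let $h\ge1/R_0$. Write $V^{(h)}=W^0+W$, where $W^0=\beta(z/R_0)V^{(h)}$. Then $W$ satisfies (2.1) with $R_*=R_0$ and with $C_0$ independent of $h$ and $R_0$. Setting $a=1+W^0\cR_W$, we have
$$\cR^+-\cR^-=(a^{-1})^t\,(\cR_W-\cR_W^-)\,\overline a^{\,-1}.$$
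It remains to bound $a^{-1}$ in $\cW(L^1,L^1)$ uniformly in $h$. The norm $\|W^0\|_1$ and the Kato norm $\sup_y\int|W^0(z)||z-y|^{2-n}dz$ are uniformly bounded. By (2.2), $a$ is therefore bounded in $\cW(L^1,L^1)$. We claim that
$$\|a(\lambda)^{-1}\|_{L^1\to L^1}\le C,\eqno{(2.4)}$$
uniformly in $h$ and locally uniformly in $\lambda\in I$.

We have $|V^{(h)}|\les h^{2-\delta_1}|z|^{-\delta_1}$ with $\delta_1=\min\{\delta,5/2\}$. Thus $\|W^0\|_1$, $\|W\|_\infty$ and the Kato norm of $W$ tend to zero as $h\to\infty$. Moreover, the kernel of $Q+\Delta^{-1}$ is $O(|z|^{2-n}\min\{1,|z|\})$. It follows from (2.2) that $a-(1-V^{(h)}\Delta^{-1})\to0$ in the operator norm of $L^1$. The operator in parentheses is isometrically conjugate to $1-V\Delta^{-1}$, so (2.4) holds for large $h$.

For $h$ in a compact set, $a$ has the bounded inverse $1-W^0\cR^+$ on $L^2(B_{2R_0})$. This follows from the limiting absorption principle and the absence of positive eigenvalues \cite{A,K}. By (2.2) and Young's inequality, $(1-a)^n$ maps $L^1$ into $L^2(B_{2R_0})$. Now (2.4) follows from $a^{-1}=\sum_{j<n}(1-a)^j+a^{-1}(1-a)^n$.

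We conclude with Wiener's argument (compare \cite{BG}). For $\lambda_0\in I$ put $b(\lambda)=\beta((\lambda-\lambda_0)/\eta)(1-a(\lambda_0)^{-1}a(\lambda))$. Then
$$\int\|\check b(t)\|dt\le C\int\jb t^{-m}\min\{1,\eta|t|\}dt\le1/2$$
for a small $\eta$ independent of $h$. Hence $\jb t^m\|(b^j)^\vee(t)\|\les j^{m+1}2^{-j}$ for $j\ge1$. Near $\lambda_0$ we have $a^{-1}=\sum_jb^ja(\lambda_0)^{-1}$, and a partition of unity completes the proof of (1.3).

By convolution in $t$, (1.3) is uniform for $\psi$ in bounded subsets of $C_0^\infty((0,+\infty))$. So the part of $e^{it\sqrt G}G^{-(n+1)/4}\jb G^{-q/2}$ at frequency $1/h=2^j$, $j\in{\bf Z}$, has $L^1\to L^\infty$ norm $O((h+|t|)^{-m})$. Summation gives (1.4), (1.5), (1.7) and (1.8). By interpolation with $L^2$, the dyadic parts of the operators in (1.6) and (1.9) have norm $O((h+|t|)^{-\alpha m})$. They are summed by duality, the Cauchy--Schwarz inequality and the following

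\begin{lemma}
The operators $\psi(h^2G)$ are bounded on $L^1$ uniformly in $h>0$, and $\sum_{j\in{\bf Z}}\|\psi(4^{-j}G)f\|_r^2\les\|f\|_r^2$ for $1<r\le2$.
\end{lemma}

{\it Proof.} We have $\|1_{[0,\lambda^2]}(G)\|_{L^1\to L^2}\les\lambda^{n/2}$, by (1.3) if $\lambda\le1$ and by the heat kernel bound if $\lambda\ge1$. Given $l\ge h$, write $\psi(h^2\lambda^2)=\Psi_1+\Psi_2$ with even functions, where $\check\Psi_1$ is bounded in $L^1$ and supported in $|t|\le l/2$, and $|\Psi_2|\les(h/l)^N\jb{h\lambda}^{-N}$. Consider the kernels on $l\le|x-y|\le2l$. That of $\Psi_1(\sqrt G)$ vanishes by finite speed of propagation. Each of the finitely many eigenvalues $-\mu^2<0$ contributes $O(e^{-\mu l/4})$ to it, since the eigenfunctions are $O(e^{-3\mu|x|/4})$. Finally, $\|\Psi_2(\sqrt G)P_{ac}\|_{L^1\to L^2}\les h^{-n/2}(h/l)^N$. The first assertion follows by the Cauchy--Schwarz inequality and summation over $l=2^kh$.

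Let $\psi_j=\psi(4^{-j}G)$, and let $\Delta_k$ be the usual Littlewood--Paley projections. Since $V\in L^{n/2}$, H\"older's inequality gives $\|V\psi_j\|_{2\to2}\les4^j$ and $\|V\Delta_k\|_{2\to2}\les4^k$. Thus $\|\Delta\psi_j\|_{2\to2}\les4^j$ and $\|G\Delta_k\|_{2\to2}\les4^k$, which imply $\|\psi_j\Delta_k\|_{2\to2}\les4^{-|j-k|}$. By interpolation, $\|\psi_j\Delta_k\|_{r\to r}\les2^{-c|j-k|}$. The second assertion now follows from its classical version for $\Delta_k$.
\eproof

\section{Proof of Proposition 2.1}

We have $|W|\les R_*^{-1/4}\jb z^{-7/4}$, so the series converges by the free limiting absorption principle. From now on constants are independent of $R_*$ and of $x,y\in{\bf R}^n$, $T\in{\bf R}$. Put $A=R_*^q$, so that
$$\ve_R\le\gamma_R\le\min\{1,AR^{-q}\},\qquad\sum_R\ve_R\les1,\qquad\kappa+q\ge m-2.$$
Write $r=|z-x|$, $r'=|z-y|$, and let $\rho$ be dyadic with $\rho/2<\jb x\le\rho$. Set $A_1=B_2$ and $A_R=\{R/2\le|z|\le2R\}$ for $R\ge2$.

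\medskip
\noindent{\bf The free flow.} Choose a real radial $H\in C_0^\infty({\bf R}^n)$ with $|\nabla H|\le1$ and $H=|\xi|$ on an open annulus containing supp$\,\chi$. Let $U(t)=e^{-itH(D)}$. If $g$ is smooth, radial and supported in that annulus, stationary phase gives the kernel bound
$$|[U(t)g(D)](z)|\les\jb t^{-m}\jb{|t|-|z|}^{-N}.\eqno{(3.1)}$$
Let $E=(\varphi_1\cR_0)^\vee$. On supp$\,\chi$ we use $(|\xi|-\lambda-i0)^{-1}=i\int_0^\infty e^{it(\lambda-|\xi|)}dt$ and obtain
$$E=E^\sharp+E^\flat,\quad E^\sharp(t)=1_{t>0}U(t)b(D),\quad|E^\flat(t,z)|\les|z|^{2-n}\jb z^{-N}\jb t^{-N},\eqno{(3.2)}$$
where $b=i\varphi_1(|\xi|)/(2|\xi|)$. The symbols of $\chi E(t)U(-t)$ are radial and bounded in $C_0^\infty$, uniformly in $t$. The same facts hold with $\varphi\in C_0^\infty(I)$ in place of $\varphi_1$. Fix such a $\varphi$ and set
$$u_0=(\varphi\cR_0\chi\delta_x)^\vee,\qquad u=(\varphi\cR_W\chi\delta_x)^\vee=u_0-E*(Wu),\qquad\phi(t)=\chi E(T-t)\delta_y.$$
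The kernel of $\chi\cR_0$ has the form $e^{i\lambda|z|}a(\lambda,|z|)$ with $|\partial_\lambda^i\partial_r^ja(\lambda,r)|\les\jb r^{-m-j}$. Consequently,
$$|u_0|\les\jb r^{-m}\jb{t-r}^{-N},\qquad|\phi|\les\jb{r'}^{-m}\jb{T-t-r'}^{-N}.\eqno{(3.3)}$$
Write $(f,g)=\iint fg\,dzdt$. We have to prove that
$$k_W:=(\chi u(T))(y)=O(\jb T^{-m})-\sum_R(\phi,W_Ru)\quad\mbox{is}\quad O(A\jb T^{-m}).\eqno{(3.4)}$$

Let $\|v\|_{\infty,2}=\sup_t\|v(t)\|_2$, and define
$$\|v\|_X=\|v\|_{\infty,2}+\sup_RR^{-1/2}\|v\|_{L^2({\bf R}\times B_R)},\qquad\|F\|_{Y_0}=\sum_RR^{1/2}\|F\|_{L^2({\bf R}\times A_R)},$$
and $Y=Y_0+L^1_tL^2_z$. We use the estimates of Agmon and H\"ormander \cite{AH},
$$\|1_{B_R}\cR_0(\lambda)1_{B_{R'}}\|_{2\to2}\les(RR')^{1/2},\qquad\|\widehat{g\,d\omega}\|_{L^2(B_R)}\les R^{1/2}\|g\|_{L^2(S^{n-1})},$$
where $\lambda$ stays in a compact subset of $(0,+\infty)$. With Plancherel's theorem in $t$ and duality, they show that convolution with each of $E$, $E^\sharp$, $E^\flat$ maps $Y$ to $X$. Put
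$$w_R=\jb{z/R}^{-n},\qquad|v|_R=R^{-1/2}\|w_Rv\|_{L^2({\bf R}^{n+1})}.$$
Then $R^{-1}\|w_R^2v\|_Y\les|v|_R\les\|v\|_X$.

For $g$ supported in $B_{4R}$, let $g^\mu=\beta(D/\mu)g$ if $\mu R\ge1$, $g^\mu=0$ if $\mu R<1$, and $g^\infty=g$. By (2.1),
$$|W_R^\mu|\les\ve_RR^{-2}w_R^2,\qquad|W_R-W_R^\mu|\les\gamma_RR^{-2}\jb{\mu R}^{-\kappa}w_R^2.\eqno{(3.5)}$$
Finally, introduce the projections and the regions
$$P_L=P_L(t)=U(t)1_{r\le L}U(-t),\qquad\Omega_L=\{t\le-L\}\cup\{t\ge4(r+L)\}.$$

\begin{lemma}
Let $g$ be supported in $B_{4R}$. Suppose that $\mu(|t|+R)\le K'L$, or that $\mu=\infty$ and $|t|\le K'L$. There is a dyadic $C_1=C_1(K')$ such that
$$\|(1-P_\Lambda)g^\mu P_L\|_{2\to2}\les\Lambda^{-N}\|g\|_\infty,\qquad\Lambda\ge C_1L.\eqno{(3.6)}$$
Moreover, if $\|f\|_2=1$, then
$$\Big|\int\phi P_Lf\,dz\Big|\les L^m\jb T^{-m},\qquad\Big|\int\phi(1-P_{C_1L})g^\mu P_Lf\,dz\Big|\les L^{-N}\jb T^{-m}\|g\|_\infty.\eqno{(3.7)}$$
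\end{lemma}

{\it Proof.} For $\mu<\infty$ we have $\|\widehat{g^\mu}\|_1\les L^n\|g\|_\infty$ and
$$U(-t)g^\mu U(t)=(2\pi)^{-n}\int\widehat{g^\mu}(\eta)e^{i\eta\cdot z}e^{it(H(D+\eta)-H(D))}d\eta.$$
The function $t(H(\xi+\eta)-H(\xi))$ has support of bounded measure, and all its $\xi$-derivatives are $O(L)$. By integration by parts, the kernel of the last multiplier is $O(|z|^{-N})$ for $|z|\ge CL$. This gives (3.6). If $\mu=\infty$, apply the same kernel bound to $U(\pm t)$.

By (3.1), the kernel of $\chi E(T-t)U(t)$ is $O(\jb T^{-m}\jb{|T|-|z|}^{-N})$. Its $L^2$ norm on any ball of radius $L$ is $O(L^m\jb T^{-m})$, which is the first bound in (3.7). The second follows by applying it to $P_{2\Lambda}-P_\Lambda$, $\Lambda\ge C_1L$, and using (3.6).
\eproof

Let $K=2^7$ and $d_L=L^{-n}+L^{-1}\min\{\ve_L,\gamma_LL^{-\kappa}\}$. Then $d_{2L}\sim d_L$ and
$$d_L\les AL^{1-m},\qquad\sum_LLd_L\les1.\eqno{(3.8)}$$
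The next two propositions are proved in Sections 4 and 5.

\begin{prop}
If $R_*$ is large enough, the following hold.

(i) $\|u\|_X\les1$ and $\|(1-P_L)u\|_{\infty,2}+\|1_{\Omega_L}u\|_X\les d_L$.

(ii) For $L,R\les\rho$, the function $v=u_0-u$ satisfies
$$\|v\|_X+L^\kappa\|(1-P_L)v\|_{\infty,2}+L^\kappa\|1_{\Omega_L}v\|_X+(\rho/R)^\kappa|v|_R\les A\rho^{-1-q}.$$

(iii) Let $\tau\ge K\rho$. For $t\ge2\tau$ we have $u(t)=U(t)\chi f+e(t)$, where $\|f\|_2\les1$, $\|f\|_{L^2(r\ge L)}\les d_L$, and
$$\|e(t)\|_2\les\|1_{t\ge\tau}Wu\|_Y+\tau^{-n}\les\ve_\tau\tau^{-1}+\tau^{-n},$$
$$\|(1-P_L)e(t)\|_2\les A\tau^{-1-q}L^{-\kappa}\quad\mbox{for }L\les\tau.$$
\end{prop}

Fix $\zeta\in C_0^\infty((1/(2K),2K))$ equal to $1$ on $[1/K,K]$.

\begin{prop}
Let $f$ and $f'$ be unit vectors of $L^2$ supported in $\{r\le L\}$ and $\{r'\le L'\}$.

(i) $\sum_R|(\phi,W_Ru_0)|\les A\jb T^{-m}$.

(ii) If $R\ge4K^2\rho$, $R\ge L$ and $R+|y|\gtrsim\jb T$, then
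$$|(\phi,W_R\,\zeta(t/R)U(t)\chi f)|\les\jb T^{-m}(\ve_RR^{-1}L^m+AL\pi_{R,L}),$$
with numbers $\pi_{R,L}\ge0$, independent of $f$, such that $\sum_{R\ge L}\pi_{R,L}\les1$.

(iii) If $0<c<1/2$ is fixed, $T\ge1$ and $|x-y|\le cT/4$, then
$$\int_{cT}^{(1-c)T}\!\!\int|U(t)\chi f|\,|U(T-t)\chi f'|\,dzdt\les LL'.$$
\end{prop}

The remainders will be handled by the following

\begin{lemma}
Let $R+|y|\gtrsim\jb T$ and $\sigma=R+\rho$. Then
$$|(\phi,W_Re)|\les\ve_RR^{m-1}\jb T^{-m}\sup_t\|e(t)\|_{L^2(A_R)}.\eqno{(3.9)}$$
If $|t|\les\sigma$ on supp$\,e$ and, for all $L\le R$,
$$\ve_R\|e\|_{\infty,2}+\ve_RL^\kappa\|(1-P_L)e\|_{\infty,2}+\gamma_R(\sigma/R)^\kappa|e|_R\le\Gamma,$$
then
$$|(\phi,W_Re)|\les\Gamma R^{m-1-\kappa}\jb T^{-m}.\eqno{(3.10)}$$
\end{lemma}

{\it Proof.} Let $J$ be the interval of length $16R$ centred at $T-|y|$. By (3.3),
$$\|w_R\phi\|_{\infty,2}\les R^m\jb T^{-m},\qquad\int_{{\bf R}\setminus J}\|\phi(t)\|_{L^2(A_R)}dt\les R^{-N}\jb T^{-m}.$$
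This gives (3.9), and in (3.10) it allows us to assume that $e=0$ for $t\notin J$. Put $F_L=W_R^{L/\sigma}P_Le$. By (3.5),
$$\|F_1\|_{L^1L^2}+L^\kappa\|w_R^{-1}(W_Re-F_L)\|_{L^1L^2}\les\Gamma/R.$$
Write $W_Re=F_1+\sum_{2\le L\le R}(F_L-F_{L/2})+(W_Re-F_R)$. The last term satisfies (3.10), by the bound for $w_R\phi$. Split the term of index $L$ by means of $P_{C_1L}$. By (3.7), it contributes $O(\jb T^{-m}L^{m-\kappa}\Gamma/R)$. Summation gives (3.10).
\eproof

We record one consequence of Proposition 3.2(i). Let $R\ge4K^2\rho$ and $J_R=[R/K,KR]$. Then
$$\sup_{t\notin J_R}\|u(t)\|_{L^2(A_R)}+R^{-1/2}\|u\|_{L^2(({\bf R}\setminus J_R)\times A_R)}\les d_R.\eqno{(3.11)}$$
Indeed, $R/4\le r\le3R$ on $A_R$. If $t\ge KR$ or $t\le-R/K$, we are in $\Omega_{R/K}$. If $|t|\le R/K$, then $1_{A_R}P_{R/K}=O(R^{-N})$, because $|\nabla H|\le1$.

We now prove (3.4). Let $K\ll K_1\ll K_2$ be large constants. Since $\|u\|_X\les1$, we may assume $|T|\ge K_2$. The kernel $k_W$ is symmetric in $x,y$, so there are two cases.

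\medskip
\noindent{\bf Case 1: $|y|\ge|T|/K_2$.} For $R<4K^2\rho$ write $u=u_0-v$. Proposition 3.3(i) takes care of $u_0$. For $v$ use Proposition 3.2(ii), together with (3.9) on $|t|\ge K\sigma$ and with (3.10), $\Gamma\sim A\rho^{-1-q}$, on $|t|\le K\sigma$. As $1/2\le m-1-\kappa\le1+q$, both contributions are $O(A|T|^{-m}(R/\rho)^{1/2})$. They can be summed in $R$.

For $R\ge4K^2\rho$ use Proposition 3.2(iii) with $\tau=R/(4K)$. Write $f=\sum_{L\le R}f_L+1_{r>R}f$, where $f_L$ is supported in $\{r\le L\}$ and $\|f_L\|_2\les d_L$. With $\zeta=\zeta(t/R)$,
$$u=\sum_{L\le R}\zeta U(t)\chi f_L+\zeta e+\big((1-\zeta)u+\zeta U(t)\chi1_{r>R}f\big).$$
By (3.8), (3.9) and (3.11), the last term contributes $O(A\ve_R|T|^{-m})$. For $\zeta e$ we use (3.10) with $\Gamma\sim A(\ve_R+R^{-1})R^{-1-q}$ and get $O(A(\ve_R+R^{-1})|T|^{-m})$. Both bounds are summable. By Proposition 3.3(ii) and (3.8), the first terms contribute at most
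$$C|T|^{-m}\sum_R\sum_{L\le R}d_L(\ve_RR^{-1}L^m+AL\pi_{R,L})\les A|T|^{-m}.$$

\medskip
\noindent{\bf Case 2: $|x|,|y|\le|T|/K_2$.} Choose $R_1\sim|T|/K_1$ and put $W'=\sum_{R\le R_1}W_R$. This potential satisfies (2.1) with a comparable constant. Define $u'$ like $u$, replacing $W,x,\varphi$ by $W',y,\varphi'$, where $\varphi'\in C_0^\infty(I)$ equals $1$ on supp$\,\varphi$. The resolvent identity gives
$$k_W=k_{W'}-\sum_{R>R_1}(u'(T-\cdot),W_Ru).\eqno{(3.12)}$$

To bound $k_{W'}$ we use the weight $\varpi(t)=|T|^{n\min\{1,|t/T|\}}$. It satisfies $\varpi(t+s)\le\varpi(t)\varpi(s)$ and $\varpi(t)\les\jb t^n$. For $|t|\le|T|/(8n)$ it satisfies $\varpi(t)\les\jb t^{1/8}$. If $R,R'\le R_1$ and $F$ is supported in ${\bf R}\times A_{R'}$, then
$$\|\varpi\,E*F\|_{L^2({\bf R}\times A_R)}\les(RR')^{1/2}(R+R')^{1/8}\|\varpi F\|_{L^2}.$$
To see this, cut the time axis into intervals of length $R+R'$. For two intervals at distance at most $8(R+R')$, use the bound $Y\to X$. For the other pairs, use that $|E(t,z)|\les(1+|z|^{2-n})\jb t^{-N}$ when $|t|\ge2|z|$.

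Hence $F\mapsto W'(E*F)$ has norm $O(R_*^{-1/4})$ for the norm $\|\varpi\jb z^{3/4}F\|_{L^2({\bf R}\times B_{2R_1})}$. By (3.3), $W'u_0$ is $O(|T|^{1/8})$ in this norm, and $\phi$ is $O(|T|^{1/8-n})$ in the dual norm. Summing the Born series, we get $k_{W'}=O(|T|^{-m})+O(|T|^{1/4-n})$.

Consider the sum in (3.12). By (3.11), the times with $t\notin J_R$ or $T-t\notin J_R$ contribute $O(d_R/R)=O(AR^{-m})$, whose sum is $O(A|T|^{-m})$. In what remains we have $T>0$, $T/(2K)\le R\le KT$ and $t,T-t\ge T/(2K^2)$. In particular, there are $O(1)$ values of $R$. Apply Proposition 3.2(iii) to $u$ and $u'$ with $T/(8K^2)<\tau\le T/(4K^2)$. This gives, in $L^2$,
$$u(t)=U(t)\chi f+O(T^{-1}),\qquad u'(T-t)=U(T-t)\chi f'+O(d_\tau).\eqno{(3.13)}$$
The second error is smaller because $\{t\ge\tau\}\times{\rm supp}\,W'$ lies in the region $\Omega_{\tau/8}$ associated with $y$.

Fix a small constant $\mu>0$. By (3.5), $|W_R-W_R^\mu|\les AT^{-m}$. By (3.13), Proposition 3.3(iii) and (3.8), the integral of $|u'(T-t)u(t)|$ over $z$ and the remaining times is at most $C+C(\sum_LLd_L)^2\les1$. This disposes of $W_R-W_R^\mu$.

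For $W_R^\mu$ take $L\sim\mu T$. Replace $u'(T-t)$ by $U(T-t)\chi1_{r'\le L}f'$, and $W_R^\mu u$ by $P_{C_1L}W_R^\mu P_Lu$. By (3.6), (3.13) and Proposition 3.2, the total error is $O(d_\tau/T)=O(AT^{-m})$. The resulting expression contains the factor $1_{r'\le L}U(T)\chi1_{r\le C_1L}$. The constant $C_1$ does not depend on $\mu$, so we can arrange that $|x-y|+(C_1+1)L\le T/2$. The factor is then $O(T^{-N})$ by (3.1). This proves (3.4).
\eproof

\section{Proof of Proposition 3.2}

We extend $\gamma_R$ to real $R\ge1$ by the same formula. Besides (3.5), we will only use that $\gamma_1=R_*^{-1/4}$ and
$$(R/R')^{m-5/4-\kappa}\le\gamma_{R'}/\gamma_R\le(R'/R)^{1/4},\qquad R\le R'.\eqno{(4.1)}$$
These facts, and therefore all the estimates below, remain true when $(\gamma,\kappa)$ is replaced by $(\ve,0)$. Put
$$c_L=L^{-\kappa}\gamma_{\rho+L}/(\rho+L).$$
Thus $c_L$ decreases, $L^mc_L$ increases, $c_1\le\gamma_1$, and $c_L\sim c_1L^{-\kappa}$ for $L\les\rho$. With $\Omega'_L=\Omega_L\cup\{\jb z\le\rho/L\}$, define the norms
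$$[F]_L=\|1_{\Omega'_L}F\|_Y+\inf_{F'=P_LF'}\left(\|F-F'\|_Y+L^{-2n}\|F'\|_{L^1L^2}\right).$$
They decrease in $L$ and are not increased by cutoffs in time. Also, $[F]_L\le2\|F\|_Y\le2[F]_1$.

By (3.2), the kernel of $U(-t)E(t)$ has $L^1$ norm $O(L^{-N})$ on $|z|\ge L$, uniformly in $t$. Hence, for $F'=P_LF'$ and for arbitrary $F$,
$$\|(1-P_{2L})E*F'\|_{\infty,2}\les L^{-N}\|F'\|_{L^1L^2},\qquad\|(1-P_{2L})E*F\|_{\infty,2}\les[F]_L.\eqno{(4.2)}$$
The same holds for $E^\sharp$. Similarly, $\|(1-P_L)u_0\|_{\infty,2}\les L^{-N}$. Set
$$\nu_L(v)=\inf_{v=v'+v''}\left(\|v''\|_X+L\|(1-P_L)v'\|_{\infty,2}+L^{1-2n}\|v'\|_X\right).$$

\begin{lemma}
Let $[F]_L\le c_L$ for all $L$, and let $v=E*F$. Then, with $\sigma=R+\rho$,
$$\|v\|_X\les c_1,\qquad\nu_L(v)+\|1_{\Omega_L}v\|_X\les c_L,\qquad|v|_R\les c_{\sigma/R}.$$
\end{lemma}

{\it Proof.} The first bound is clear. Let $F'_L$ be an almost minimizer in the definition of $[F]_L$. The bound for $\nu_{2L}(v)$ follows from (4.2) with $v'=E*F'_L$.

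Next we bound $v$ on $\Omega_{2L}$. This set is at distance $\gtrsim L$ from the complement of $\Omega_L$, so $E^\flat*F$ contributes $O(c_L+L^{-N}c_1)$. For $t\le-2L$, the function $E^\sharp*F$ depends only on $1_{t\le-L}F$. For $t\ge4(r+2L)$ we may replace $F$ by $F'_L$, and (3.1) gives $|E^\sharp*F'_L|\les t^{-N}\|F'_L\|_{L^1L^2}$.

Since $L^mc_L$ increases and $m+1/2<n$, the last bound will follow from
$$\|v\|_{L^2({\bf R}\times B_R)}\les R^{1/2}c_{\rho/R},\qquad R\le\rho/16.\eqno{(4.3)}$$
The definition of $\Omega'_L$ gives $\|1_{B_{4R'}}F\|_Y\les(R'/R)^mc_{\rho/R}$ for $R'\ge R$. This proves (4.3) for $E^\flat*F$.

Let $\Pi_L$ be the projection onto spherical harmonics about $x$ of degree at most $CL$, with $C$ large. It commutes with radial multipliers. For $\xi\in{\rm supp}\,\chi$ and $r\le L$, the function $e^{-i\xi\cdot(z-x)}$ differs from its Taylor polynomial of degree $CL$ by $O(2^{-L})$. Hence $\|\chi(1-\Pi_L)P_L\|_{2\to2}\les L^{-N}$, and
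$$\|E^\sharp*F-\Pi_LE^\sharp*F'_L\|_X\les c_L.$$
By telescoping, $E^\sharp*F=\sum_{L\le\rho/R}g_L+O_X(c_{\rho/R})$, where $g_L=\Pi_Lg_L$ and $\|g_L\|_X\les c_L$. Spherical polynomials of degree $O(L)$ are reproduced by a kernel which is $O(L^{n-1}\jb{L|\omega-\omega'|}^{-N})$ (see \cite[Section 2.6]{DX}). Apply this, with the Cauchy--Schwarz inequality, on the spheres about $x$ which meet $B_R$. Their radii are comparable to $\rho$, so
$$\|g_L\|^2_{L^2({\bf R}\times B_R)}\les(LR/\rho)^{n-1}\iint\jb{Lz/\rho}^{-N}|g_L|^2dzdt\les R(LR/\rho)^{n-2}c_L^2.$$
As $\kappa<(n-2)/2$, summation over $L\le\rho/R$ gives (4.3).
\eproof

\begin{lemma}
For every $v\in X$, with $\sigma=R+\rho$,
$$[W_Rv]_{C_1L}\les\gamma_RR^{-1}\left(|1_{\Omega_L}v|_R+1_{\sigma\le LR}\,\nu_L(v)+1_{L\le\sigma}\jb{LR/\sigma}^{-\kappa}|v|_R\right).\eqno{(4.4)}$$
\end{lemma}

{\it Proof.} The norm of $1_{\Omega'_{C_1L}}W_Rv$ is bounded by the first and third terms. Let $J=\{|t|\le8(\sigma+L)\}$, so that $({\bf R}\setminus J)\times A_R\subset\Omega_L$. Put $\mu=L/\sigma$ if $L\le\sigma$, and $\mu=\infty$ otherwise. Given $v=v'+v''$, choose $F'=1_JP_{C_1L}W_R^\mu P_Lv'$. On $J$,
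$$W_Rv-F'=(W_R-W_R^\mu)v+W_R^\mu v''+W_R^\mu(1-P_L)v'+(1-P_{C_1L})W_R^\mu P_Lv'.$$
We bound the first two terms in $Y$ by (3.5). We have $W_R^\mu=0$ unless $\sigma\le LR$, and then $|J|\les LR$. So the last two terms and $L^{-2n}F'$ are bounded in $L^1L^2$ as required, by (3.5) and (3.6).
\eproof

For $L\le C_1$ we will use the trivial bound $[W_Rv]_L\les\gamma_RR^{-1}|v|_R$ instead of (4.4). Let $v$ be as in Lemma 4.1. The last term in the parentheses of (4.4) is $O(c_L)$ if $R\le\rho$, and $O(1_{L\le2R}L^{-\kappa}c_1)$ if $R>\rho$. Therefore
$$[W(E*F)]_L\les c_L\sum_R\gamma_R/R+c_1L^{-\kappa}\sum_{R\gtrsim\rho+L}\gamma_R/R\les R_*^{-1/4}c_L.\eqno{(4.5)}$$
For the free wave we have $\nu_L(u_0)\les L^{1-2n}$. By (3.3), we also have $\|1_{\Omega_L}u_0\|_X\les L^{-N}$ and $|u_0|_R+L^N|1_{\Omega_L}u_0|_R\les(R/\sigma)^m$. Since $1_{\sigma\le LR}\le(LR/\sigma)^m$, it follows from (4.4) and (4.1) that
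$$[W_Ru_0]_L\les\gamma_\sigma\sigma^{-1}(R/\sigma)^{1/4}\left(L^{-n}+1_{L\les\sigma}L^{-\kappa}\right).$$
Hence $[Wu_0]_L\les c_L$. The function $F=Wu$ is the sum of the Neumann series for $F=Wu_0-W(E*F)$. For large $R_*$, (4.5) therefore gives
$$[F]_L\les c_L.$$
Now (ii) follows from (4.2) and Lemma 4.1. So does (i), if we use both $(\gamma,\kappa)$ and $(\ve,0)$.

To prove (iii), let $\tau\ge K\rho$ and $L\les\tau$. If $R\le\tau/K$, then $\{t\ge\tau\}\times A_R\subset\Omega_{\tau/8}$. If $R>\tau/K$, then (4.4) gives $[W_Ru]_L\les\gamma_RR^{-1}L^{-\kappa}$. Thus
$$[1_{t\ge\tau}F]_L\les\gamma_1(c_\tau+\tau^{-N})+L^{-\kappa}\sum_{R>\tau/K}\gamma_R/R\les\gamma_\tau\tau^{-1}L^{-\kappa}.\eqno{(4.6)}$$
Put
$$f=\frac{i\varphi(|D|)}{2|D|}\delta_x-\int_{-\infty}^\tau U(-s)b(D)F(s)ds.$$
Then $\chi f=f$, and the bounds for $f$ follow from (4.2) for $E^\sharp$. By (3.2), for $t\ge2\tau$ we have $u-U(t)f=-E*(1_{t\ge\tau}F)+O_{L^2}(\tau^{-N})$. The bounds for $e$ follow from (4.2) and (4.6), again with both $(\gamma,\kappa)$ and $(\ve,0)$.
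\eproof

\section{Proof of Proposition 3.3}

Put $\Phi=r+r'$, $s=\Phi-|x-y|$, $r_-=\min\{r,r'\}$ and $\theta=|\nabla\Phi|\le2$. The level sets of $\Phi$ are ellipsoids. In the appendix we parametrize them by $\omega\in S^{n-1}$ and show that
$$\theta^2\sim s/r_-,\qquad dz=2^{2-n}\theta^{2m-2}(rr')^md\Phi d\omega.\eqno{(5.1)}$$
Let $\widetilde\beta_R$ be a cutoff at scale $R$, equal to $1$ on $A_R$ and supported in $R/4\le|z|\le4R$ (in $B_4$ if $R=1$). Given $v$, set $\widetilde v(t',z)=\widetilde\beta_R(z)v(t'+r,z)$.

\begin{lemma}
Let $\mu_0\ge1/(2R)$ be a power of two. Suppose that $|\partial_z^\alpha\widetilde v|\le(\mu_0+1/r)^{|\alpha|}g(t',z)$ for $|\alpha|\le N$. Then $|(\phi,\widetilde\beta_R(W_R-W_R^{\mu_0})v)|$ is at most
$$CR^{-2}\iint\jb{T-t'-\Phi}^{-N}\left(\gamma_R(R\theta)^{-\kappa}1_{s\ge1}+\ve_R\jb s^{-N}\right)r'^{-m}g\,dzdt'.\eqno{(5.2)}$$
\end{lemma}

{\it Proof.} The quantity to be estimated is
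$$\frac1{2\pi}\iiint e^{i\lambda(\Phi+t'-T)}\varphi_1(\lambda)a(\lambda,r')(W_R-W_R^{\mu_0})\widetilde v\,d\lambda dzdt'.$$
In each term below, the $\lambda$-integral supplies the factor $\jb{T-t'-\Phi}^{-N}$. The part cut out by $\beta(s)$ is bounded directly. We split the rest smoothly into the regions $\theta\sim\theta_0$, where $\theta_0$ is a power of two. In such a region, $W_R-W_R^{\max\{\theta_0,\mu_0\}}$ is bounded directly by (3.5). We are left with $Z=W_R^{\theta_0}-W_R^{\mu_0}$, where $\theta_0>\mu_0$.

Integrate by parts $N$ times with $(i\lambda\theta^2)^{-1}\nabla\Phi\cdot\nabla$. We have $|\partial^\alpha\nabla\Phi|\les r_-^{-|\alpha|}$. So each derivative of the coefficients, of the cutoffs or of $a$ costs at most $C/(r_-\theta)\sim\theta/s$. The new amplitude is therefore bounded by
$$Cr'^{-m}g\,\theta^{-N}\sum_{j\le N}\nu^{N-j}|\nabla^jZ|,\qquad\nu\sim\max\{\mu_0,\theta/s\}.$$
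At a given point we may take for $\nu$ a power of two in $[\mu_0,\theta_0]$ such that $\nu=\mu_0$ or $\nu\sim\theta/s$. Write
$$Z=(W_R^\nu-W_R^{\mu_0})+\sum_{\nu<\mu\le\theta_0}(W_R^\mu-W_R^{\mu/2}),$$
and use (3.5) and Bernstein's inequality. The first term vanishes if $\nu=\mu_0$, and otherwise gives $\ve_RR^{-2}s^{-N}$. The sum gives $\sum_\mu\gamma_RR^{-2}(R\mu)^{-\kappa}(\mu/\theta)^N\les\gamma_RR^{-2}(R\theta)^{-\kappa}$.
\eproof

\begin{lemma}
Let $f$ be a unit vector supported in $\{r\le L\}$, $L\le R$. Let $v$ be $U(t)\chi f$ multiplied by a smooth cutoff at scale $R$ supported where $t\sim R$, $r\sim R$. Put $g=\sum_{|\alpha|\le N}(R/L)^{|\alpha|}|\partial_z^\alpha(v(t'+r,z))|$. Then
$$g\les(L/R)^m,\qquad\int\jb{t'/L}^4\Big(\sup_c\int_{\Phi=c}g^2dS\Big)dt'\les L.\eqno{(5.3)}$$
\end{lemma}

{\it Proof.} We use the Lorentz boosts $\Gamma_j=t\partial_j+(z_j-x_j)\partial_t$, as in \cite{Kl}. Differentiation in $z_j$ at fixed $t'=t-r$ is the vector field
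$$\partial_j+(\partial_jr)\partial_t=t^{-1}\left(\Gamma_j+t'(\partial_jr)\partial_t\right).$$
If $f_1$ has spectrum in supp$\,\chi$, then $\Gamma_jU(t)f_1=-iU(t)(z_j-x_j)|D|f_1$. Hence $g$ is bounded by a finite sum of terms $\jb{t'/L}^N|U(t)f_1|$. Here each $f_1$ has spectrum in supp$\,\chi$ and satisfies $\|\jb{r/L}^{N'}f_1\|_2\les1$ for every $N'$. Decompose $f_1$ dyadically in $r$, and use (3.1) and the unitarity of $U(t)$. For $t\sim R$ this gives
$$\|\jb{t'/L}^NU(t)f_1\|_{L^\infty_z}\les(L/R)^m,\qquad\|\jb{t'/L}^{N+2}U(t)f_1\|_{L^2_z}\les1.$$
Thus $g\les(L/R)^m$ and $\iint\jb{t'/L}^4g^2dzdt'\les R$, for every $N$.

A line meets an ellipsoid at most twice. Integrating along lines parallel to the coordinate axes, we get $\int_{\Phi=c}|w|^2dS\le C_n\|w\|_2\|\nabla w\|_2$. Apply this to the terms of $g$. One more derivative costs $L/R$, so (5.3) follows.
\eproof

{\it Proof of (i).} Apply Lemma 5.1 to $v=u_0$ with $\mu_0=1/(2R)$, so that $W_R^{\mu_0}=0$. We can take $g=C1_{\jb z\sim R}\,r^{-m}\jb{t'}^{-N}$. Let $\bar m=\max\{m,2\}=2+\kappa+q$. Then $\gamma_RR^{-2}(R\theta)^{-\kappa}\les AR^{-\bar m}\theta^{2-\bar m}$. By (5.1), (A.1) and (A.2), the sum of (5.2) over $R$ is at most
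$$CA\int\jb{T-\Phi}^{-N}\jb\Phi^{-m}d\Phi\les A\jb T^{-m}.$$

{\it Proof of (ii).} Let $v=\zeta(t/R)U(t)\chi f$ and $\mu_0=L/R$. First consider $Z=\widetilde\beta_RW_R^{\mu_0}$. For $\Lambda\ge L$ we have $\|Z-Z^{\Lambda/R}\|_\infty\les\ve_RR^{-2}(L/\Lambda)^N$ and $\|(1-P_\Lambda)v\|_{\infty,2}\les(L/\Lambda)^N$. Telescope the sequence $Z^{\Lambda/R}P_\Lambda v$ and use (3.7), as in Lemma 3.4. This gives
$$|(\phi,Zv)|\les\ve_RR^{-1}L^m\jb T^{-m}.$$

For the rest we use (5.2), with $g$ from Lemma 5.2. On its support $r\sim R$ and $\Phi\gtrsim R+|y|\gtrsim\jb T$. By (5.1), the first bound in (5.3) and (A.2), the term containing $\ve_R\jb s^{-N}$ is again $O(\ve_RR^{-1}L^m\jb T^{-m})$.

Where $s\ge1$ we have $R\theta\gtrsim1$, so $\gamma_R(R\theta)^{-\kappa}\les A(R\theta)^{2-m}$. By the Cauchy--Schwarz inequality, the other term of (5.2) is $O(AR^{-m}(S_1S_2)^{1/2})$, where
$$S_1=\iint\jb{T-t'-\Phi}^{-N}\jb{t'/L}^4g^2\theta\,dzdt',$$
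$$S_2=\iint_{r\sim R}\jb{T-t'-\Phi}^{-N}\jb{t'/L}^{-4}r'^{-2m}\theta^{3-2m}dzdt'.$$
The coarea formula and (5.3) give $S_1\les L$. By (5.1) and (A.3),
$$S_2\les R^{2m}\jb T^{-2m}L\pi_{R,L}^2,\qquad\pi_{R,L}^2:=L^{-1}\int\jb{(T-\Phi)/L}^{-4}\Theta_R(\Phi)d\Phi,$$
where $\Theta_R=(s/R)^{1/2}1_{s\les R}+1_{\Phi\sim R}$. On any interval of length $L$ we have $\sum_{R\ge L}\sup\Theta_R^{1/2}\les1$. Splitting the $\Phi$-axis into such intervals, we get $\sum_{R\ge L}\pi_{R,L}\les\sum_{j\in{\bf Z}}\jb j^{-2}\les1$.

\medskip
{\it Proof of (iii).} If $\max\{L,L'\}\ge cT/4$, the Cauchy--Schwarz inequality suffices. Otherwise, by (3.1), we may cut off the two waves $v,v'$ to $cT/2\le r,r'\le2T$, where $\theta\sim1$. Their retarded times $t'=t-r$ and $t''=T-t-r'$ satisfy $t'+t''=T-\Phi$. The coarea formula and (5.3) give
$$\iint|v|^2\jb{t'/L}^2\jb{t''/L'}^{-2}dzdt\les LL',\qquad\iint|v'|^2\jb{t'/L}^{-2}\jb{t''/L'}^2dzdt\les LL'.$$
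The Cauchy--Schwarz inequality completes the proof.
\eproof

\section{Proof of Theorem 1.3}

If $V\ge0$ satisfies (1.1), then zero is a regular point. Indeed, $V\Delta^{-1}$ is compact on $L^1$. A bounded solution of $w=\Delta^{-1}Vw$ tends to zero at infinity, so it vanishes by the maximum principle.

\medskip
{\it Proof of (a).} We add widely separated spherical barriers one at a time. Let $V\ge0$ be smooth, radial and compactly supported. Let $r^{-m}w(r,\lambda)$, $r=|x|$, be the radial solution of $(G-\lambda^2)f=0$ which equals $1$ at the origin. The function $Z=e^{-i\lambda r}(w'/\lambda+iw)$ satisfies
$$Z'=\lambda^{-1}e^{-i\lambda r}\left(m(m-1)r^{-2}+V\right){\rm Im}(e^{i\lambda r}Z).\eqno{(6.1)}$$
Thus $Z={\cal F}(\lambda)+O(1/r)$, where the Jost function ${\cal F}$ is smooth and does not vanish on $(0,+\infty)$. The eigenfunction expansion gives, with $c_n>0$,
$$[e^{it\sqrt G}\psi(G)](0,0)=c_n\int_0^\infty e^{it\lambda}\psi(\lambda^2)|{\cal F}(\lambda)|^{-2}d\lambda.\eqno{(6.2)}$$
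Fix a nonzero $0\le g\in C_0^\infty((0,1))$ and add $R^{-\delta}g(r-R)$ to $V$. By (6.1), the new Jost function satisfies, as $R\to\infty$ and locally uniformly in $\lambda$,
$$\widetilde{\cal F}={\cal F}+\frac{R^{-\delta}}{2i\lambda}\left({\cal F}\widehat g(0)-\overline{\cal F}\,\widehat g(2\lambda)e^{-2i\lambda R}\right)+O(R^{-\delta-1}),$$
$$|\widetilde{\cal F}|^{-2}=|{\cal F}|^{-2}+\lambda^{-1}R^{-\delta}\,{\rm Im}\left({\cal F}^{-2}\widehat g(2\lambda)e^{-2i\lambda R}\right)+O(R^{-\delta-1}).$$
At $t=2R+t_0$, the new value of (6.2) is therefore
$$\frac{c_nR^{-\delta}}{2i}\int_0^\infty e^{it_0\lambda}\psi(\lambda^2)\lambda^{-1}{\cal F}^{-2}\widehat g(2\lambda)d\lambda+O(R^{-\delta-1}).$$
If $\psi\not\equiv0$, the integral is nonzero for some $t_0$, because $\widehat g$ is analytic.

Let $(\psi_j)$ be a sequence in which each function $\psi(4^k\cdot)$, $k\ge0$, occurs infinitely often. Starting from $V=0$, add at step $j$ a barrier at a radius $R_j\ge2R_{j-1}$. Take $R_j$ so large that $|[e^{it_j\sqrt G}\psi_j(G)](0,0)|>jt_j^{-\delta'}$ for some $t_j\ge j$, and that the earlier strict inequalities persist.

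The potentials converge uniformly to a smooth $V\ge0$ with all derivatives $O(\jb x^{-\delta})$. For $F\in C_0^\infty$, the operator $F(G)=e^{-G}(e^{2G}F(G))e^{-G}:L^1\to L^\infty$ depends continuously on $V\in L^\infty$. So the non-strict inequalities hold in the limit. Hence $\|e^{it\sqrt G}\psi(4^kG)\|_{L^1\to L^\infty}$ is not $O(t^{-\delta'})$ for any $k$. For large $k$, this operator is the one in (1.7), or in (1.8), composed with an operator bounded on $L^1$. The boundedness follows from the proof of Lemma 2.2, which for fixed $h$ needs only the heat kernel bound. This proves (a).

\medskip
{\it Proof of (b).} For complex $|c|\le1$ and small $h$, let $\cR_c^\pm$ be the Born series for $V=c(1-|x|^2)^\kappa1_{|x|<1}$, and put
$$S_h(c)=(\pi i)^{-1}\int_0^\infty e^{2i\lambda}\psi(h^2\lambda^2)(\cR_c^+-\cR_c^-)\lambda\,d\lambda.$$
This is holomorphic in $c$ and equals $e^{2i\sqrt G}\psi(h^2G)$ for real $c$. By (2.3) and scaling, its $L^1\to L^\infty$ norm is $O(h^{-m-1-q})$. Cauchy's inequalities give, for $|c|\le1/2$,
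$$\|S_h(c)\|\ge|c|\,\|S_h'(0)\|-Ch^{-m-1}-C|c|^2h^{-m-1-q}.\eqno{(6.3)}$$
The kernel of $\cR_0$ is $\frac i4(\lambda/(2\pi r))^\nu H^{(1)}_\nu(\lambda r)$, $\nu=(n-2)/2$. So the kernel of $S'_h(0)$ is continuous, and its value at $(0,0)$ is a nonzero constant times
$$\int_0^\infty\!\!\int_0^1e^{2i\lambda}\psi(h^2\lambda^2)\lambda^{n-1}(J_\nu Y_\nu)(\lambda r)(1-r^2)^\kappa r\,drd\lambda.$$
The functions $(z\partial_z)^j(J_\nu Y_\nu)$ are bounded near zero. For $z\ge1$ we have $J_\nu Y_\nu={\rm Im}(e^{2iz}b(z))$, where $b$ is a classical symbol with leading term $b_0/z$, $b_0\ne0$. By integration by parts in $\lambda$, everything is $O(h^N)$ except the term with $e^{-2i\lambda r}$ near $r=1$. For that term the $r$-integral is $b_1e^{-2i\lambda}\lambda^{-2-\kappa}(1+O(1/\lambda))$, with $b_1\ne0$. Hence $\|S_h'(0)\|\gtrsim h^{-(n-2-\kappa)}=h^{-m-1-q}$. As $q>0$, (b) follows from (6.3).
\eproof

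To justify Remark 1, let $g=\jb x^{-\epsilon}$ and $V=\Delta g/g=O(\epsilon\jb x^{-2})$, with $\epsilon>0$ small. By Hardy's inequality, $G\ge-\Delta/2$. Take an even $\Psi$ with $\Psi(0)=1$ and $\check\Psi\in C_0^\infty((-1,1))$. If (1.3) were true, we would have $\|\Psi(h\sqrt G)\|_{L^2\to L^\infty}\les h^{-n/2}$. Since $Gg=0$, finite speed of propagation would then give $1=g(0)\les h^{-n/2}\|g\|_{L^2(B_{2h})}\les h^{-\epsilon}$, which is false for large $h$.

\appendix
\section{Appendix}

We prove here the facts about ellipsoids used in Section 5. Let $\ell=|x-y|$ and $b=(\Phi^2-\ell^2)^{1/2}$. The law of cosines gives $\theta^2=b^2/(rr')$. Since $b^2\sim s\Phi$ and $rr'\sim r_-\Phi$, we get $\theta^2\sim s/r_-$. Note also that $s\le2r_-$. Take the first axis parallel to $y-x$ and write
$$z=\frac{x+y}2+\frac12(\Phi\omega_1,b\omega'),\qquad\omega=(\omega_1,\omega')\in S^{n-1}.$$
Then $r,r'=(\Phi\pm\ell\omega_1)/2$, and the Jacobian is $2^{-n}b^{n-3}(\Phi^2-\ell^2\omega_1^2)$. This proves (5.1).

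\begin{prop}
Let $\bar m=\max\{m,2\}$. For fixed $\Phi>\ell$, uniformly in $x,y$,
$$\int\theta^{2m-\bar m}|z|^{-\bar m}d\omega\les\Phi^{-m}\quad\mbox{if }s\ge1,\eqno{(A.1)}$$
$$\int_{|z|\le4R}\theta^{2m-2}d\omega\les R\jb s^{m-1}\jb\Phi^{-m},\eqno{(A.2)}$$
$$\int_{r\sim R}\theta(r/r')^md\omega\les(R/\Phi)^{2m}\left((s/R)^{1/2}1_{s\les R}+1_{\Phi\sim R}\right).\eqno{(A.3)}$$
\end{prop}

{\it Proof.} Split the sphere into the sets $\Sigma_l=\{l\le r_-<2l\}$, where $l\gtrsim s$ is a power of two. On $\Sigma_l$ we have $\theta\sim\theta_l=(s/l)^{1/2}$. Since $r_-\ge\Phi(1-|\omega_1|)/2$, the measure of $\Sigma_l$ is $O((l/\Phi)^m)$. The map $\omega\mapsto z$ expands distances by a factor of at least $b/2$. So, for every $\varrho>0$,
$$|\Sigma_l\cap\{|z|\le\varrho\}|\les\min\{(l/\Phi)^m,(\varrho/b)^{2m}\}\sim(l/\Phi)^m\min\{1,\varrho/(l\theta_l)\}^{2m}.$$
As $\bar m<2m$, the part of (A.1) over $\Sigma_l$ is at most
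$$C\theta_l^{2m-\bar m}(l/\Phi)^m(l\theta_l)^{-\bar m}=Cs^{m-\bar m}\Phi^{-m}.$$
We use this for the $O(1)$ values of $l$ comparable to $|x|$ or to $|y|$. For the other values, $|z|\gtrsim l$ on $\Sigma_l$, which gives the summable bound $C\theta_l^{2m-\bar m}\Phi^{-m}$. This proves (A.1).

Next, $d\omega=(1-\omega_1^2)^{m-1}d\omega_1d\omega''$ with $\omega''\in S^{n-2}$, and $\theta^2(1-\omega_1^2)\le8s/\Phi$. The condition $|z|\le4R$ confines $\omega_1$ to an interval of length $O(\min\{1,R/\Phi\})$. This gives (A.2).

In (A.3), the part where $r\le r'$ has $l\sim R$ and gives the first term. The part where $r'<r$ occurs only if $\Phi\sim R$, and it is at most $C\sum_{l\gtrsim s}\theta_l(\Phi/l)^m|\Sigma_l|\les1$.
\eproof

\end{document}
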